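\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}

\title{Convex ample divisors and non-free rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of R.~Pandharipande and K.~Furukawa on convex complete intersections in $\PP^N$ to ample divisors in an arbitrary projective variety, and we show that convexity already fails in codimension one. Let $X$ be a smooth ample divisor of dimension $\geq 2$ in $Y\subset\PP^N$, containing a free line $\ell$ with $X\cdot\ell\geq 2$. In any characteristic, either $X$ is a quadric, or its non-free lines sweep out at least a divisor. In characteristic zero we prove the corresponding statement for every uniruled smooth $X\in|dH|$ with $H$ ample and $d\geq2$, with no assumption on lines.
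\end{abstract}

\maketitle

\section{Introduction}

The conjecture of F.~Campana and T.~Peternell \cite{CP} predicts that a smooth Fano variety with nef tangent bundle is rational homogeneous. Such a variety $X$ is \emph{convex}: $H^1(\PP^1,\gamma^*T_X)=0$ for all $\gamma:\PP^1\to X$. Equivalently, every rational curve $\gamma$ in $X$ is \emph{free}, that is, $\gamma^*T_X$ has no negative summand.

R.~Pandharipande \cite{Pa} asked whether convex rationally connected varieties are homogeneous, and confirmed this for complete intersections in $\PP^N$ over $\CC$. K.~Furukawa \cite{Fu} showed that, in any characteristic, a convex smooth complete intersection in $\PP^N$ with an immersed rational curve has degree at most $2$. In a recent preprint, T.~Jiang and J.~Li \cite{JL} answer Pandharipande's question over $\CC$, by methods which include Hodge theory. For the problem in positive characteristic, see A.~Kanemitsu and K.~Watanabe \cite{KW}. As for the size of the non-free locus, R.~Beheshti and N.~Mohan Kumar \cite[Prop.~6.3]{BK} showed that the non-free lines of a general hypersurface of degree $3\leq d\leq N-1$ in $\PP^N$ sweep out a divisor.

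\begin{ques}
Can $\PP^N$ be replaced by an arbitrary variety in Furukawa's theorem? How much of $X$ is then covered by non-free curves?
\end{ques}

We work over an algebraically closed field $K$. Our result is:

\begin{thm}\label{main}
Let $Y$ be a projective variety, and let $X\subset Y$ be a smooth ample Cartier divisor of dimension $n\geq2$.
\begin{enumerate}
\item[(a)] Let the characteristic be arbitrary. Assume that $Y\subset\PP^N$ and that $X$ contains a free line $\ell$ with $D:=X\cdot\ell\geq2$. Then either $Y$ is a linear space and $X$ is a quadric in it, or the non-free lines $\ell'\subset X$ with $X\cdot\ell'=D$ sweep out a subset of codimension $\leq1$ in $X$.
\item[(b)] Let the characteristic be zero. Assume that $X$ is uniruled and that $\sO_Y(X)\simeq H^{\otimes d}$ for a line bundle $H$ and some $d\geq2$. Let $D$ be the least value of $X\cdot C$ on the free rational curves $C$ of $X$. Then either $X$ is a quadric, or the non-free rational curves $C$ of $X$ with $X\cdot C\leq D$ sweep out a subset of codimension exactly $1$ in $X$.
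\end{enumerate}
\end{thm}

The variety $Y$ may be singular, and $X$ need not be general. In (a), neither is assumed to lift to characteristic zero. Part (b) does not follow from the statement of \cite{JL}, which gives only the existence of a non-free curve. We do not use \cite{JL}.

\begin{cor}\label{convex}
Let $X\subset\PP^N$ be a convex smooth variety of dimension $\geq2$, in arbitrary characteristic. Then $X$ is a quadric in each of the following cases.
\begin{enumerate}
\item[(1)] $X$ is the divisor cut on some projective variety by a hypersurface of degree $\geq2$, and $X$ contains a line.
\item[(2)] $X$ contains a rational curve, and is a complete intersection of hypersurface sections, not all linear, of a smooth variety $Z\subset\PP^N$ of Picard number one which contains a line.
\end{enumerate}
\end{cor}

Furukawa's theorem, apart from the elementary case of curves, is the case $Z=\PP^N$ of (2). The bounds $D\geq2$ and $d\geq2$ are sharp. Remark~\ref{limits} explains this and states what we do not prove.

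The plan is as follows. In Section~\ref{s2} we consider rational curves of $Y$ with maximal contact with $X$. Among them, the curves lying in $X$ are defined by a single equation. We perturb this equation by forms of degree $D$ on the tangent spaces of $X$. If the non-free locus has codimension $\geq2$, the discriminant of the perturbed equation is a regular function on a vector bundle over $X$. Section~\ref{s3} supplies the two geometric facts needed to construct this function. In Section~\ref{s4} we restrict it to one free curve and deduce the theorem.

The incidence count in Section~\ref{s2} is in the spirit of \cite{Fu}. The idea of obtaining symmetric tensors from dual varieties of tangent directions appears in \cite{HR} and \cite{HLS}. Curves meeting a boundary divisor in a single point are a standard tool since \cite{KM}.

\section{Parameter space of curves with maximal contact}\label{s2}

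\subsection{Contact loci and their projections}

Put $A=\sO_Y(X)$, and let $f\in H^0(Y,A)$ define $X$. Note that $X$ is connected and that $Y$ is smooth along $X$. The \emph{degree} of $\gamma:\PP^1\to Y$ means $\deg\gamma^*A$. We use $t$ as a coordinate at $0\in\PP^1$, and $\PP(T_xX)$ is the space of lines in $T_xX$.

In case (a), let $M$ be the projective scheme of pointed lines of degree $D$ in $Y$. In case (b), let $M$ be the scheme of isomorphism classes of pointed maps $\gamma:(\PP^1,0)\to Y$ of degree $D$ which are birational onto their images. It is open in the projective scheme of one-pointed stable maps, and carries a universal family \cite{FP}. In both cases let $\ev:M\to Y$ be the evaluation map, and let $L$ be the cotangent line bundle at the marked point.

Expand $\gamma^*f=f_0+f_1t+f_2t^2+\cdots$ in local trivializations. On the subscheme $f_0=\dots=f_{k-1}=0$, the coefficient $f_k$ is a section of $\ev^*A\otimes L^k$.

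\begin{defn}
We set
\[
U'=\{f_0=\dots=f_{D-1}=0\}\subset M,\qquad c=f_D|_{U'},\qquad U=\{c=0\}\subset U'.
\]
The fibres over $x\in X$ are denoted by $U_x\subset U'_x\subset M_x$.
\end{defn}

A section of $\sO_{\PP^1}(D)$ vanishing to order $D+1$ is zero. Hence $U$ is the subscheme of curves contained in $X$. Since $D\geq2$, the curves in $U'$ are tangent to $X$, so the derivative at the marked point is a section
\[
v\in H^0(U',\ev^*T_X\otimes L).
\]
It defines the tangent map $\tau:U'_x\dashrightarrow\PP(T_xX)$.

\begin{lem}\label{smooth}
Let $\gamma\in U$ be free in $X$, and put $m=-K_X\cdot\gamma-2$. Then $M\to Y$, $U'\to X$ and $U\to X$ are smooth at $\gamma$, of relative dimensions $m+D$, $m+1$ and $m$.
\end{lem}

\begin{proof}
The bundle $\gamma^*T_Y$ is an extension of $\sO(D)$ by $\gamma^*T_X$, so $\gamma$ is also free in $Y$. The statements on $M$ and $U$ follow from \cite[II.3.5]{Ko}. Locally $U$ is cut out of $\ev^{-1}(X)$ by the $D$ functions $f_1,\dots,f_D$, and the relative dimension drops by $D$. So their differentials along the fibre are independent, which gives the statement on $U'$.
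\end{proof}

Let $B\subset X$ be the closure of the union of the non-free curves named in Theorem~\ref{main}, and put $X^\circ=X\setminus B$. Until the end of the proof of the theorem we assume
\[
\operatorname{codim}(B,X)\geq2. \tag{$*$}
\]
In case (b), a rational curve of $X$ of degree $\leq D$ which meets $X^\circ$ is free, and therefore has degree exactly $D$. Thus a stable map of degree $D$ to $Y$ with a component mapping onto a curve of $X$ that meets $X^\circ$ is irreducible and birational onto its image. In both cases it follows that
\[
U\to X \text{ is smooth, proper and surjective over } X^\circ .
\]

A curve $\ell\in U_x$ is \emph{standard} if
\[
\ell^*T_X\simeq\sO(2)\oplus\sO(1)^{m}\oplus\sO^{n-1-m}.
\]
Then $T^+_\ell\subset T_xX$ denotes the fibre of $\sO(2)\oplus\sO(1)^m$. We call $\gamma\in U'_x$ \emph{regular} if $U'\to X$ is smooth at $\gamma$, $v(\gamma)\neq0$, and $\tau$ is an immersion at $\gamma$. This is an open condition on $U'$.

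The following is proved in Section~\ref{s3}.

\begin{prop}\label{input}
\begin{enumerate}
\item[(1)] Let $\gamma$ be a $K((s))$-point of $U'$ whose marked point specializes to $x\in X^\circ$. Suppose that $c(\gamma)=\varphi(v(\gamma))$, where $\varphi$ is a form of degree $D$ whose coefficients, in frames of $T_X$ and $A$ at $x$, lie in $sK[[s]]$. Then $\gamma$ specializes to a point of $U_x$.
\item[(2)] Let $x\in X^\circ$ be arbitrary in case \textup{(a)}, and general in case \textup{(b)}. Then each irreducible component of $U'_x$ which meets $U_x$ contains a regular point, and also a standard member of $U_x$.
\end{enumerate}
\end{prop}

\subsection{Defining polynomial of the discriminant}

Let $W$ be the total space of the vector bundle $\Sym^D\Omega_X\otimes A|_X$. For $\varphi\in W_x$, both $c$ and $\varphi(v)$ are sections of $A_x\otimes L^D$ on $U'_x$. We call $(\gamma,\varphi)\in U'\times_XW$ a \emph{singular pair} if $U'\to X$ is smooth at $\gamma$ and $c-\varphi(v)$ vanishes to order $\geq2$ at $\gamma$ on the fibre $U'_x$. This is a closed condition over the smooth locus of $U'\to X$.

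\begin{prop}\label{P}
Let $\gamma\in U'_x$ be regular. There is a non-constant regular function $P$ on $W$ which equals $1$ on the zero section, and which vanishes at every $\varphi\in W_x$ such that $(\gamma,\varphi)$ is a singular pair.
\end{prop}

\begin{proof}
Let $V\subset U'$ be an irreducible neighbourhood of $\gamma$ consisting of regular points, and let $k$ be its relative dimension over $X$. Let $I$ be the set of singular pairs over $V$.

Choose $\xi\in T_x^*X$ with $\xi(v(\gamma))\neq0$. The functions $\varphi/\xi^D$ are all the polynomials of degree $\leq D$ in the affine coordinates of $\PP(T_xX)$. These coordinates include local parameters $y_1,\dots,y_k$ of $U'_x$ at $\gamma$. As $D\geq2$, the $2$-jet of $c-\varphi(v)$ at $\gamma$ can be prescribed arbitrarily. The same holds at each point of $V$. In particular $I\to V$ is an affine bundle whose fibres have codimension $k+1$ in those of $W$. So $I$ is irreducible of dimension $\dim W-1$.

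Prescribe the $2$-jet at $\gamma$ to be $q=y_1y_2+y_3y_4+\cdots$, with last term $y_k^2$ if $k$ is odd. In every characteristic, $q$ and its partial derivatives vanish simultaneously only at the origin. Hence $\gamma$ is an isolated singular point of $\{c=\varphi(v)\}$. Therefore $I\to W$ is generically finite onto its image, whose closure $\Gamma$ is a prime divisor.

Suppose that $\Gamma$ contains $0\in W_{x'}$ for some $x'\in X^\circ$. Then there is a $K((s))$-point $(\gamma',\varphi')$ of $I$ such that $\varphi'$ specializes to this point. By Proposition~\ref{input}(1), $\gamma'$ specializes to some $\ell\in U_{x'}$. By Lemma~\ref{smooth}, $U'\to X$ is smooth at $\ell$, so $(\ell,0)$ is a singular pair. But the same lemma says that $U_{x'}=\{c=0\}$ is a smooth divisor of $U'_{x'}$ at $\ell$. This is a contradiction.

By $(*)$, the divisor $\Gamma$ is therefore disjoint from the whole zero section. Since $\Pic W=\Pic X$, it is the divisor of a regular function $P$. On the zero section $P$ is a non-zero constant, which we normalize to $1$.
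\end{proof}

\begin{lem}\label{positive}
Let $\mu:\PP^1\to X$ be a morphism, and let $E\subset\mu^*(\Sym^D\Omega_X\otimes A)$ be an ample subbundle. Then $P=1$ on the fibre of $E$ at $0$.
\end{lem}

\begin{proof}
Each vector in this fibre is the value of a section of $E$ vanishing at $\infty$. Such a section is a morphism $\PP^1\to W$, along which $P$ is constant.
\end{proof}

\section{Construction of regular points}\label{s3}

\subsection{Lines}

In case (a), Proposition~\ref{input} is immediate. Since $U'$ is projective, $\gamma$ has a limit in $U'_x$, and $c$ vanishes there. This is (1). The tangent map embeds $M_x$ in $\PP(T_xY)$ and $U'_x$ in $\PP(T_xX)$, with $L=\sO(1)$. So every $\ell\in U_x$ is regular by Lemma~\ref{smooth}. It is standard because $N_{\ell/X}$ is a nef subbundle of $\sO(1)^{N-1}$. This is (2).

In the rest of this section we are in case (b).

\subsection{Limits of $\A^1$-curves}

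An \emph{$\A^1$-curve at $x\in X$} is a morphism $\gamma:\PP^1\to Y$ with $\gamma^{-1}(X)=\{0\}$ and $\gamma(0)=x$. The points of $U'\setminus U$ are of this kind.

Let $R\supset K$ be a complete discrete valuation ring with algebraically closed residue field. Let $\gamma$ be an $\A^1$-curve of degree $e$ over its fraction field, and let $x$ be the specialization of $\gamma(0)$. After a finite extension of $R$, the curve $\gamma$ extends to a one-pointed stable map $\mathcal C\to Y$ over $R$. We trivialize $A$ near $x$ and write $f\circ\gamma=ct^e+\cdots$, with $c\neq0$.

\begin{lem}\label{schwarz}
Assume that no component of the special fibre $\mathcal C_0$ maps onto a curve of $X$ through $x$.
\begin{enumerate}
\item[(1)] If $g$ is a regular function on $Y\times\Spec R$ near $x$, and $g\circ\gamma=wt^j+O(t^{j+1})$, then $w^e/c^j\in R$.
\item[(2)] Each non-contracted component of $\mathcal C_0$, suitably marked, is an $\A^1$-curve at $x$.
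\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal C\to S\to Y\times\Spec R$ be the Stein factorization. Then $S$ is a normal surface. Let $\sigma\subset S$ be the marked section, and $z$ its closed point. By assumption, $f$ vanishes on no component of $S_0$ through $z$. So $\operatorname{div}(f)=e\sigma$ near $z$. The function $g^e/f^j$ has no pole near $z$, hence is regular at $z$. Its restriction to $\sigma$ is $w^e/c^j$, which proves (1).

The local intersection number of $\operatorname{div}(f)$ and $S_0$ at $z$ is $e$, which is the whole degree of $A$ on $S_0$. As $A$ is ample on $S_0$, each component of $S_0$ passes through $z$ and meets $\operatorname{div}(f)$ nowhere else. The preimage of $z$ in the tree $\mathcal C_0$ is connected, so it meets each non-contracted component in a single point. This proves (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{input}\textup{(1)}]
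It suffices to show that a component of the stable limit maps onto a curve of $X$ through $x$. This is clear if $c(\gamma)=0$. Otherwise, suppose that it fails. Take \'etale coordinates $f,u_1,\dots,u_n$ on $Y$ at $x$. Apply Lemma~\ref{schwarz}(1) to $g=u_i-u_i(\gamma(0))$, with $j=1$ and $e=D$. The coordinates $v_i$ of $v(\gamma)$ then satisfy $v_i^D/c\in R$. Hence $1=\varphi(v)/c$ lies in the maximal ideal of $R$, which is absurd.
\end{proof}

\subsection{$\A^1$-curves of small degree}

For general $x$, the scheme $U_x$ is smooth and projective. We use the following facts about it, for general $x$.
\begin{enumerate}
\item[(T1)] The general member of each component of $U_x$ is standard \cite[IV.2.9]{Ko}. At a standard curve, $\tau|_{U_x}$ is an immersion, since its differential is the evaluation of $H^0(N_{\ell/X}(-1))$ at the marked point.
\item[(T2)] On each component of $U_x$, the map $\tau$ is a finite morphism \cite[Thms.~3.3, 3.4]{Ke}, and is birational onto its image \cite[Thm.~1]{HM}.
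\item[(T3)] Distinct isolated points of $U_x$ have distinct tangent directions.
\end{enumerate}
For (T3), note that $U\to X$ is \'etale at such points, so each of them defines a local foliation by curves. If two of these agree at the general point, they have the same integral curves, because the characteristic is zero.

\begin{lem}\label{small}
There is no $\A^1$-curve of degree $<D$ at a general point of $X$.
\end{lem}

\begin{proof}
Suppose otherwise. Then there are a finite extension $\Bbbk$ of $K(X)$ and an $\A^1$-curve $\gamma$ over $\Bbbk$, of degree $e<D$, such that $\gamma(0)$ is the generic point of $X$. We may take $\gamma$ birational onto its image. As $d$ divides $e$, we have $e\geq2$. Write $f\circ\gamma=ct^e+\cdots$.

\emph{Step 1: a tangent vector attached to $\gamma$.}
For $g$ in the local ring of $Y_\Bbbk$ at $\gamma(0)$, call $\operatorname{ord}_t(g\circ\gamma)$ the order of $g$. Since $\gamma$ is birational, some order is not divisible by $e$. Let $j$ be the least such order.

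Take \'etale coordinates $f,u_1,\dots,u_n$. By successively subtracting multiples of $1,f,f^2,\dots$ from $u_i$, we obtain $u_i'$ with
\[
u_i'\circ\gamma=w_it^j+O(t^{j+1}).
\]
Put $w=\sum w_i\,\partial/\partial u_i\in T_X\otimes\Bbbk$. Let $g$ have order $\geq j$, and expand it formally as $g_0(f)+\sum u_i'g_i$. The order of $g_0(f)$ is $\geq j$ and divisible by $e$, so it is $>j$. Thus the coefficient of $t^j$ in $g\circ\gamma$ is $dg(w)$. This shows that $w$ is non-zero and independent of the coordinates.

Let $\tilde X$ be the normalization of $X^\circ$ in $\Bbbk$. We claim that
\[
w^e/c^j\in H^0(\tilde X,\Sym^eT_X\otimes A^{-j}).
\]
It is enough to check this at a point of codimension one. Let $R$ dominate its local ring, and choose the coordinates near its image in $X^\circ$. Lemma~\ref{schwarz} applies, because no rational curve of $X$ of degree $<D$ meets $X^\circ$. If $g$ is regular over $R$ and $g\circ\gamma=at^{ke}+O(t^{ke+1})$, the lemma gives $a/c^k\in R$. So all coefficients in the above subtractions lie in $R$, and the $u_i'$ are regular over $R$. Applying the lemma to them gives $w_i^e/c^j\in R$, as claimed.

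\emph{Step 2: $U\to X$ is an isomorphism over $X^\circ$.}
Let $\ell$ be a general member of any component of $U$ over $X^\circ$. It is standard, and it avoids $B$ by $(*)$ and \cite[II.3.7]{Ko}. Let $\Sigma$ be the normalization of a component of $\ell\times_X\tilde X$, of degree $k$ over $\ell$. By Step~1, $w$ spans a line subbundle of $T_X|_\Sigma$ of degree at least $kjD/e>k$. This subbundle maps to zero in the pullback of $N_{\ell/X}=\sO(1)^m\oplus\sO^{n-1-m}$. Hence $w$ is tangent to $\ell$.

It follows that $\tau$ is constant on $U_x$ for general $x$. By (T1) and (T3), $U_x$ is a single point. Being smooth and proper over $X^\circ$, the map $U\to X$ is an isomorphism there. Its curves are free of anticanonical degree $2$, hence immersed. So $L^{-1}$ is a subbundle of $T_{X^\circ}$, and $w^e/c^j$ is a section of $L^{-e}\otimes A^{-j}$ on $\tilde X$. Taking its norm, we find an effective $\QQ$-divisor on $X^\circ$ of class $-L-(j/e)A$.

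\emph{Step 3: a ruled surface.}
This step is a simple case of the negativity of relative anticanonical divisors; compare \cite[Thm.~3.1]{ADK}. Let $C\subset X^\circ$ be a general complete intersection curve of large degree. Let $S\to C$ be the ruled surface formed by the curves of $U$ with marked point on $C$. The map $S\to X$ is generically finite onto its image, so $A$ is nef and big on $S$. The preimage of $B$ is finite, since the general fibre avoids $B$ and no fibre lies in $B$. Outside this finite set, $L^{-1}$ pulls back to $T_{S/C}$. Hence
\[
-K_{S/C}\equiv (j/e)A+\Delta,
\]
where $\Delta$ is effective and has degree $2-jD/e<1$ on the fibres.

The divisor $-K_{S/C}$ is big and has self-intersection $0$, so it is not nef. Let $E$ be an irreducible curve with $-K_{S/C}\cdot E<0$. Then $E$ is horizontal, $E^2<0$, and $E$ has coefficient $<1$ in $\Delta$. By adjunction and the Hurwitz formula,
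\[
0\leq(K_{S/C}+E)\cdot E<(K_{S/C}+\Delta)\cdot E=-(j/e)A\cdot E\leq0,
\]
a contradiction.
\end{proof}

\subsection{The tangent map}

\begin{proof}[Proof of Proposition~\ref{input}\textup{(2)}]
Let $x$ be general. By Lemma~\ref{schwarz}(2), a stable limit of members of $U'_x$ has a component whose image is a curve of $X$ through $x$, or an $\A^1$-curve at $x$. This image has degree $\geq D$, by the choice of $D$ and Lemma~\ref{small}. So the limit is irreducible and birational. Therefore $U'_x$ is projective.

Moreover $L$ is ample on $U'_x$. Indeed, let $Z\subset U'_x$ be a subvariety of dimension $k\geq1$. By bend-and-break, the universal curve over $Z$ maps generically finitely to its image in $Y$. On this universal curve $A\equiv D(\sigma+L)$, where $\sigma$ is the marked section. Hence $0<A^{k+1}=D^{k+1}(L^k\cdot Z)$, and Nakai's criterion applies.

Let $F'$ be a component of $U'_x$ meeting $U_x$, of dimension $m+1$, and put $F=F'\cap U_x$. By Lemma~\ref{smooth}, $F$ is a smooth divisor in $|L^D|$, and is a union of components of $U_x$. If $m\geq1$, then $F$ is connected because $L$ is ample, so $F$ is irreducible. Let $\ell\in F$ be general. It is standard by (T1). By (T2) if $m\geq1$, and by (T3) if $m=0$, no other point of $F$ has the same tangent direction.

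Suppose that $\dim\tau(F')\leq m$. Then the fibre of $\tau|_{F'}$ has positive dimension at $\ell$. As $\tau|_F$ is an immersion at $\ell$, this fibre is near $\ell$ a smooth curve transverse to $F$. Its closure $E$ meets $F$ only at $\ell$, because $\tau$ is defined along $F$. Thus
\[
1=F\cdot E=D\,(L\cdot E),
\]
which is impossible for $D\geq2$. So $\tau|_{F'}$ is generically finite. In characteristic zero it is then generically an immersion, and the general point of $F'$ is regular.
\end{proof}

\section{Non-free rational curves}\label{s4}

For a regular point $\gamma\in U'_x$, let $\hat T_\gamma\subset T_xX$ be the affine cone over the embedded tangent space of the corresponding branch of $\tau(U'_x)$.

\begin{lem}\label{key}
Let $x\in X^\circ$. Let $F'$ be a component of $U'_x$ of dimension $m+1$ which contains a regular point, and let $\ell\in U_x$ be standard with $-K_X\cdot\ell=m+2$. Then $D=2$, and $v(\ell)\in\hat T_\gamma$ for every regular $\gamma\in F'$.
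\end{lem}

\begin{proof}
By continuity we may take $\gamma$ general. The cone over $\tau(F')$ has dimension $m+2$, while $\dim T_\ell^+=m+1$. So there is $\xi\in T_x^*X$ which vanishes on $T_\ell^+$ but not on $v(\gamma)$. It extends to a trivial subbundle $\sO\xi\subset\ell^*\Omega_X$.

Consider the forms $\varphi=\xi^{D-1}\theta$ with $\theta\in T_x^*X\otimes A_x$. Since $\varphi/\xi^D=\theta/\xi$, giving the $1$-jet of $\varphi(v)$ at $\gamma$ is the same as giving $\theta|_{\hat T_\gamma}$. So we can choose $\theta$ such that $(\gamma,\varphi)$ is a singular pair. The function of Proposition~\ref{P} then satisfies $P(\varphi)=0$.

If $D\geq3$, then $\varphi$ lies in the subbundle $\xi^{D-1}\cdot\ell^*(\Omega_X\otimes A)$, whose summands have degrees $\geq D-2>0$. Lemma~\ref{positive} gives $P(\varphi)=1$, a contradiction.

Let $D=2$, and suppose that $v(\ell)\notin\hat T_\gamma$. Then we may also require $\theta(v(\ell))=0$. Now $\varphi$ lies in $\xi\cdot N_{\ell/X}^*(2)$, whose summands have degrees $1$ and $2$. We get the same contradiction.
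\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In characteristic zero, non-free curves of bounded degree are not dense in $X$ \cite[II.3.11]{Ko}. So in both cases it remains to show that $(*)$ leads to the first alternative. By Proposition~\ref{input}(2) and Lemma~\ref{key}, we have $D=2$.

\emph{Case \textup{(b)}.}
Here $d=2$, since $d$ divides $D$. The function $P$ has a non-zero homogeneous part of some degree $a\geq1$. This is a section of $\Sym^a(\Sym^2T_X\otimes H^{-2})$, which is a direct summand of $T_X^{\otimes2a}\otimes H^{-2a}$.

We use the theorem of S.~Druel and M.~Paris \cite{DP}: if $H$ is ample on a smooth projective variety $X$ in characteristic zero, and $H^0(X,T_X^{\otimes k}\otimes H^{-k})\neq0$ for some $k\geq1$, then $X$ is a projective space or a quadric. If $X$ were $\PP^n$, then $U'_x$ would have dimension $n$ along $U_x$, and could not be generically immersed in $\PP(T_xX)$. So $X$ is a quadric.

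\emph{Case \textup{(a)}.}
Let $m$ be the relative dimension of some component of $U$ over $X^\circ$, and let $U_m$ be the union of all such components of relative dimension $m$. It is smooth, proper and surjective over $X^\circ$. Fix $x\in X^\circ$, and let $F\subset\PP(T_xX)$ be the fibre of $U_m$.

Let $F'$ be any component of $U'_x$ of dimension $m+1$; one exists by Lemma~\ref{smooth}. The section $c$ of $\sO(2)$ has a zero on $F'$. By Lemma~\ref{smooth}, its zero scheme is the reduced divisor $F\cap F'$. This has dimension $m$ and degree $\geq2$, so the span of $F$ has dimension $\geq m+1$. By Lemma~\ref{key}, this span lies in the embedded tangent space at every regular point of $F'$. Hence $F'$ equals the span of $F$. In particular $F'\simeq\PP^{m+1}$ is the only component of $U'_x$ of dimension $m+1$, and $F$ is a smooth quadric in it.

Let $F''$ be the component of $M_x\subset\PP(T_xY)$ containing $F'$. It has dimension $m+2$ and is transverse to the hyperplane $\PP(T_xX)$ along $F$. Each component of $F''\cap\PP(T_xX)$ contains a zero of $c$, at which $M_x$ is smooth. So it is a component of $U'_x$ of dimension $m+1$, and equals $F'$. Thus $F''$ has degree $1$, and its lines fill a linear space
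\[
x\in\Lambda_x\simeq\PP^{m+3}\subset Y,\qquad A|_{\Lambda_x}\simeq\sO(2).
\]
In suitable coordinates with $x=(1:0:\dots:0)$, the quadric $X\cap\Lambda_x$ has the equation $z_0z_1+q(z_2,\dots,z_{m+3})$, where $q$ defines $F$. It is therefore smooth.

The space $\Lambda_x$ is determined by the tangent space of $M_x$ at any point of $F$. So it gives a morphism from $U_m$ to a Grassmannian. Let $C\to U_m$ be a smooth complete curve, and let $\pi:\Lambda_C\to C$ be the induced projective bundle. Put $E=\pi_*\sO(1)$, of rank $r=m+4$. The pullback of $A$ to $\Lambda_C$ is $\sO(2)\otimes\pi^*\beta$ for a line bundle $\beta$ on $C$. The discriminant of $f$ (the half-discriminant if $r$ is odd) is a nowhere vanishing section of $(\det E)^2\otimes\beta^r$. Hence, on the $r$-dimensional variety $\Lambda_C$,
\[
A^r=2^{r-1}(2\deg E+r\deg\beta)=0.
\]
As $A$ is ample on $Y$, the image of $\Lambda_C$ has dimension $<r$. So $\Lambda_x$ is constant along $C$.

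By $(*)$, any two points of $X^\circ$ lie on a connected complete curve in $X^\circ$. Thus $\Lambda_x=\Lambda$ does not depend on $x$. Then $X\subsetneq\Lambda\subset Y$, so $Y=\Lambda$ and $X$ is a quadric in it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
Case (1) is immediate from Theorem~\ref{main}(a). In case (2), let $d_1,\dots,d_r$ be the degrees, with $d_r\geq2$, and put $\delta=\sum d_k\geq r+1$. The subscheme $Y\subset Z$ defined by the first $r-1$ equations is connected and Cohen--Macaulay. It is smooth along the ample divisor $X$, so its singularities are isolated. Hence $Y$ is a normal variety. By (1), it suffices to find a line in $X$.

Write $-K_Z\equiv\sO_Z(i)$; here $i$ is an integer since $Z$ contains a line. As $X$ contains a free curve, $i>\delta$. Let $G$ be a component of the scheme of lines in $Z$. Then
\[
\dim G\geq\dim Z+i-3\geq\delta+r.
\]
Through each point of the locus of $G$ there passes a family of its lines of dimension $\geq i-2\geq r$. So every linear subspace of codimension $r$ meets this locus and contains a line of $G$. Consequently $c_2^r\cap[G]$ is represented by a non-zero effective cycle, where $c_1,c_2$ are the Chern classes of the dual tautological bundle $S^*$.

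The top Chern class of $\Sym^dS^*$ is
\[
d^2c_2\prod_{0<k<d/2}\bigl(k(d-k)c_1^2+(d-2k)^2c_2\bigr),
\]
multiplied by $dc_1/2$ if $d$ is even. So the top Chern class of $\bigoplus_k\Sym^{d_k}S^*$ is a polynomial in $c_1,c_2$ with non-negative coefficients, in which $c_2^rc_1^{\delta-r}$ occurs. It is non-zero on $G$, because $c_1$ is ample and $\dim G\geq\delta+r$. The section given by the equations of $X$ therefore has a zero, which is a line in $X$.
\end{proof}

Part (b) also passes to positive characteristic when a lifting exists.

\begin{cor}
Let $(X_0,A_0)$ be a smooth polarized variety which is a reduction of a pair $(X,\sO_Y(X)|_X)$ as in Theorem~\ref{main}\textup{(b)}, where $X$ is not a quadric. Then the non-free rational curves of degree $\leq D$ sweep out a subset of codimension $\leq1$ in $X_0$.
\end{cor}

\begin{proof}
The divisor given by the theorem specializes to a divisor of $X_0$. Each point $x$ of it lies on a stable limit of non-free curves of degree $\leq D$. If the limit is irreducible, it is non-free, since freeness is open. Otherwise a non-contracted component through $x$ has degree $<D$. It is non-free, since a free curve would deform to a free curve of $X$.
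\end{proof}

This applies, for instance, to all smooth Fano complete intersections of degree $>2$ in $\PP^N$, including those of index one.

\begin{rem}\label{limits}
The conditions $D\geq2$ and $d\geq2$ cannot be dropped. Every smooth projective variety is a hyperplane section of its cone. Even with $Y$ smooth, the smooth hyperplane sections of $\PP^k\times\PP^k$ and of $\mathrm{Gr}(2,2k)$ are homogeneous. Ampleness is also needed, as $Q^k\times\PP^1\subset\PP^{k+1}\times\PP^1$ shows.

In (b), divisibility was used only to exclude curves of degree $1$ and to treat $D=2$. So (b) also holds if one assumes instead that $X\cdot C\geq3$ for every rational curve $C\subset Y$.

We do not prove (b) in positive characteristic when there is neither a free line nor a lifting: the tangent map may then be inseparable, and Section~\ref{s3} does not apply. Nor do we settle Pandharipande's question for arbitrary convex varieties in positive characteristic.
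\end{rem}

\end{document}
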